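\documentclass[review]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HWP}{\mathrm{HWP}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\df}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{The Hamilton-Waterloo Problem with $C_m$ and $C_n$ Factors for Odd Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for odd $v$ and any two divisors $m,n\geq 5$ of $v$, the complete graph $K_v$ can be decomposed into $r$ $C_m$-factors and $s$ $C_n$-factors whenever $r+s=\frac{v-1}{2}$. This settles the uniform Hamilton-Waterloo Problem for every odd order, with no exceptions, as long as neither factor consists of triangles. The proof is constructive.
\end{abstract}

\begin{keyword}
2-factorizations\sep Hamilton-Waterloo Problem\sep Oberwolfach Problem\sep Resolvable decompositions\sep Cycle decompositions
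\end{keyword}

\end{frontmatter}

\section{Introduction}

A {\em decomposition} of a graph is a partition of its edges into subgraphs. A {\em $2$-factor} is a spanning $2$-regular subgraph, and it is a {\em $C_m$-factor} if all its cycles have length $m$. A decomposition into $2$-factors is a {\em $2$-factorization}, and one into $C_m$-factors is a {\em $C_m$-factorization}.

The {\em Oberwolfach Problem} asks whether $K_v$, with $v$ odd, can be decomposed into copies of a given $2$-factor. For $C_m$-factors it was solved in 1989 \cite{assw}. In the {\em Hamilton-Waterloo Problem} two $2$-factors are given, together with the number of copies of each. Both problems have versions for even $v$, in which a $1$-factor is first removed. We write $(m,n)$-$\HWP(v;r,s)$ for the uniform problem with $r$ $C_m$-factors and $s$ $C_n$-factors. Counting gives the following conditions.

\begin{lem}[\cite{adams}]\label{nec}
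If $v$ is odd, $r,s>0$ and $(m,n)$-$\HWP(v;r,s)$ has a solution, then $m\mid v$, $n\mid v$ and $r+s=\frac{v-1}{2}$.
\end{lem}

Early work fixed one or both cycle lengths. Adams et al.\ \cite{adams} treated several pairs, among them $(5,15)$. Triangles and Hamilton cycles were studied in \cite{horak,dinitz}. Odaba\c{s}{\i} and \"Ozkan \cite{oo} dealt with $4$-cycles and odd cycles by factorizing blown-up cycles, and they noted that such a graph may be unable to supply a single factor of the second length.

The same obstacle appears when $m<n$ are both odd. Burgess, Danziger and Traetta \cite{bdt17} solved most cases in which $v$ is an odd multiple of $mn$. They left open $s\in\{1,3\}$, all $1\leq s\leq\frac{n-3}{2}$ when $v=mn$, and some further cases. Their extension \cite{bdt18} to multiples of $\mathrm{lcm}(m,n)$ has possible exceptions that include the order $v=\mathrm{lcm}(m,n)$ and the values $s=1,3$. Cyclic solutions for special families are given in \cite{merola}. Burgess, Danziger, Pastine and Traetta \cite{bdpt} removed the restrictions on $r$ and $s$ for most multiples of $4\,\mathrm{lcm}(m,n)$ when $\gcd(m,n)\geq3$. Finally, Glock et al.\ \cite{glock} and Keevash and Staden \cite{keevash} proved by probabilistic methods that solutions exist for all sufficiently large $v$, without an explicit bound.

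We remove all the possible exceptions for odd orders and lengths at least $5$.

\begin{thm}\label{main}
Let $v$ be odd, let $m,n\geq5$, and let $r,s$ be positive integers. Then $(m,n)$-$\HWP(v;r,s)$ has a solution if and only if $m\mid v$, $n\mid v$ and $r+s=\frac{v-2+1}{2}=\frac{v-1}{2}$.
\end{thm}

The statement is false for triangles, since $(3,5)$-$\HWP(15;6,1)$ and $(3,9)$-$\HWP(9;3,1)$ have no solution (see \cite{adams,bdt17}).

The main difficulty is the order $v=\mathrm{lcm}(m,n)$ with few long factors. If the vertices are split into $m$ equal levels, then most edges inside the levels must be placed in $m$-cycles. Our main tool, Lemma~\ref{absorb}, does this for any prescribed number of differences, using two explicit base factors.

\section{Preliminary Results}

Throughout, all orders and cycle lengths are odd. Since $r$ is determined by $v$ and $s$, we often replace it by $*$. We write $[x,y]$ for an interval of integers, $\oplus$ for an edge-disjoint union, and $tG$ for $t$ disjoint copies of $G$. The graph $G[b]$ has vertex set $V(G)\times\Z_b$, with $(i,x)$ adjacent to $(i',y)$ whenever $ii'\in E(G)$. We always put
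\[
h=\frac{b-1}{2}.
\]

\begin{thm}[\cite{assw,liu,rw}]\label{liu}
If $k,t\geq3$ and $z\geq1$ are odd and $k\mid tz$, then $K_t[z]$ has a $C_k$-factorization. In particular, $K_t$ has one if $k\mid t$.
\end{thm}

Thus the cases $r=0$, $s=0$ and $m=n$ are known.

\begin{thm}[\cite{bfm}]\label{bfm}
A connected $4$-regular Cayley graph on a finite abelian group has a Hamilton decomposition.
\end{thm}

It follows that $\Cay(\Z_b,\pm[t,h])$ has a Hamilton decomposition for every $t\geq1$: pair off consecutive differences, and note that $h$ is a unit if it is left over. We will also use that, as $b$ is odd, every element of $\Z_b$ is a sum of $k$ units for each $k\geq2$.

On the vertex set $\Z_m\times\Z_b$ we have
\begin{equation}\label{split}
K_{mb}=K_m[b]\oplus mK_b .
\end{equation}
The set $\{i\}\times\Z_b$ is {\em level} $i$, and the edges of $mK_b$ are {\em pure}. An edge from $(i,x)$ to $(i',x+d)$ has {\em difference} $d$ on the arc $i\to i'$.

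Let $D$ be an oriented $k$-cycle. For $S\subseteq\Z_b$, let $D\df{S}$ be the subgraph of $D[b]$ formed by the edges whose differences along $D$ lie in $S$. A {\em row} on $D$ is a choice of one difference for each arc. The edges with these differences form a $2$-factor of $D[b]$, which we identify with the row. If the sum of the row has order $d$, then this is a $C_{kd}$-factor. We call the row {\em null} if its sum is $0$, and a {\em unit row} if its sum is a unit. Rows are the building blocks of the row-sum matrices of \cite{bdt17,bdpt}.

The next result comes from \cite{assw}. It is stated in this generality in \cite[Section 2.2]{bdt17}.

\begin{thm}\label{proj}
Let $D$ be a $k$-cycle, where $3\leq k\leq b$. Then $D\df{S}$ has a $C_b$-factorization in each of the following cases:
\begin{itemize}
\item[(i)] $0\notin S=-S$ and $\Cay(\Z_b,S)$ has a Hamilton decomposition;
\item[(ii)] $b\geq5$ and $S=\{0,\pm c,\pm2c\}$ for a unit $c$.
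\end{itemize}
\end{thm}

We collect some standard consequences of these definitions and results.

\begin{lem}\label{rows}
Let $D$ be a $k$-cycle and $b\geq3$.
\begin{itemize}
\item[(i)] Every row on $D$ belongs to a decomposition of $D[b]$ into rows with the same sum.
\item[(ii)] For $t\in\{0\}\cup[2,b]$, $D[b]$ decomposes into $t$ unit rows and $b-t$ null rows.
\item[(iii)] For $0\leq t\leq h$, $D\df{[-t,t]}$ decomposes into null rows.
\item[(iv)] If $k\leq b$ and $z\in\{0,2,\dots,b-1\}\cup\{b\}$, then $D[b]$ decomposes into $z$ $C_b$-factors and $b-z$ null rows. For $z<b$ the rows cover $D\df{[-t,t]}$, where $2t+1=b-z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu=(1,1,-2,1,-1,\dots,1,-1)$. For (i), add the multiples of $\mu$ to the given row.

For (ii), start with the rows $x\mu$. Split $[1,t]$ into pairs and at most one triple of consecutive integers, and permute the first entries of the corresponding rows cyclically within each part. The new sums are $1,-1$ for a pair and $1,1,-2$ for a triple. We refer to this step as {\em regrouping}.

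For (iii), take the rows $(x,y,-x-y,x,-x,\dots,x,-x)$ for $x\in[-t,t]$, where $y=x+t$ if $x\leq0$ and $y=x-t-1$ if $x>0$.

For (iv) with $z<b$, apply (iii), and apply Theorem~\ref{proj}(i) to $\pm[t+1,h]$. For $z=b\geq5$, apply Theorem~\ref{proj} to $[-2,2]$ and $\pm[3,h]$. For $z=b=k=3$, use null rows.
\end{proof}

\begin{lem}\label{switch}
Let $m\geq5$, $b\geq3$ and $D_d=\Cay(\Z_m,\pm d)$. Then $D_1[b]\oplus D_2\df{0}$ decomposes into one Hamilton cycle and $b$ $C_m$-factors.
\end{lem}

\begin{proof}
Decompose $D_1[b]$ into null rows, one of which has $1$ on $1\to2$, has $-1$ on $3\to4$, and has $0$ elsewhere. Exchange the entries of this row on $\{0,1\},\{2,3\}$ with those of $D_2\df{0}$ on $\{0,2\},\{1,3\}$. The first row now lies on $(0,2,1,3,4,\dots,m-1)$ and has sum $-2$. The second also lies on an $m$-cycle, and all its entries are $0$.
\end{proof}

We need the following special case of a detachment theorem of Bahmanian and Rodger.

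\begin{thm}[{\cite[Theorem 3.1]{br}}]\label{detach}
Let $g\geq2$, and form a multigraph on $w$ vertices with $g^2$ edges between any two vertices and $\binom g2$ loops at each vertex. Suppose it is decomposed into spanning $2g$-regular classes. Then $K_{gw}$ has a $2$-factorization with one factor for each class, in which each component of order $k$ of the class is replaced by a cycle of length $gk$.
\end{thm}

The next proof layers several factorizations before detaching, as in \cite{bs}, and then uses the loops to adjust the number of factors of each type.

\begin{lem}\label{layer}
Let $g\geq3$ be odd, and let $p,q\geq3$ divide $w$. Suppose that $(p,q)$-$\HWP(w;*,s_i)$ has a solution for $1\leq i\leq g$. Then $(gp,gq)$-$\HWP(gw;*,s_1+\dots+s_g+\varepsilon)$ has a solution for every $\varepsilon\in[0,\frac{g-1}{2}]$.
\end{lem}

\begin{proof}
Make a class from each factor of each solution by taking its edges $g$ times. Add classes $L_1,\dots,L_{(g-1)/2}$, each consisting of $g$ loops at every vertex. Choose a $C_q$-factor $F_i$ of $K_w$ for $i\leq\varepsilon$, and a $C_p$-factor $F_i$ for $\varepsilon<i\leq\frac{g-1}{2}$.

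For each edge $xy$ of $F_i$, the class of the $i$th solution containing $xy$ gives two copies of $xy$ to $L_i$, and receives from $L_i$ a loop at $x$ and a loop at $y$. This is possible since $g\geq3$, and it preserves all degrees. The old classes keep their components, and the components of $L_i$ become those of $F_i$. Now apply Theorem~\ref{detach}.
\end{proof}

\section{Absorbing the Pure Edges}

In this section we place pure edges in $m$-cycles, first when $3\nmid b$ and then when $3\mid b$. Developing a base factor and using the remaining differences in rows goes back at least to the Kirkman triple systems of \cite{rw}. Here we use two base factors. They are shifted against each other by an amount that depends on the number of differences to be absorbed.

\begin{lem}\label{absorb}
Let $m\geq5$ and $b>1$. Suppose that $\gcd(b,6)=1$, and that $5\nmid b$ if $m=5$. Let $Q=\Cay(\Z_m,\pm\{1,2\})$ and $0\leq s\leq h$. Then $Q[b]\oplus mK_b$ has
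\begin{itemize}
\item[(i)] a $2$-factorization with $s$ $C_b$-factors, the others being $C_m$-factors;
\item[(ii)] a $2$-factorization with $s$ Hamilton cycles, the others being $C_m$-factors.
\end{itemize}
\end{lem}

\begin{proof}
Fix $j\in[0,h]$ and put $c=j+1$. For $x\in[1,j]$ write $\bar x=c-x$, which also lies in $[1,j]$. Let $k=\frac{m-3}{2}$ and $\sigma=(-1)^{k-1}$. Let $\alpha=4$ if $m=5$ and $\alpha=0$ otherwise. Choose $\delta\in\{2-\alpha,\alpha-2\}$, so that $\delta=\pm2$, and put $\theta=(\delta+\alpha-2)/2$.

\medskip\noindent\textbf{Labels.} Define
\[
\lambda_0=3\sigma,\qquad \lambda_1=1,\qquad \lambda_2=1+\delta,\qquad \lambda_{m-2}=(1+\alpha)\sigma .
\]
Each remaining level is $2i+1$ or $2i+2$ with $1\leq i\leq k$, and for it we take $\lambda=2(-1)^{i-1}$. In particular $\lambda_{m-1}=2\sigma$. Define also
\begin{gather*}
\pi_0(u)=u,\qquad \pi_1(u)=-u,\qquad \pi_2(u)=(3-\alpha)u+\theta c,\\
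\pi_i(u)=(-1)^iu\quad(3\leq i\leq m-3),\\
\pi_{m-2}(u)=(\alpha-1)(u+c),\qquad \pi_{m-1}(u)=-2u-c .
\end{gather*}
Write $i^u$ for the vertex $(i,\lambda_iu)$ and $i_u$ for the vertex $(i,\pi_i(u))$. The graph $Q$ is the union of the Hamilton cycles
\[
C=(1,3,\dots,m-2,0,m-1,m-3,\dots,2),\qquad C'=(1,0,2,3,\dots,m-1).
\]
The numbers $\lambda_i$ and their differences along $C$ have absolute value in $[1,4]$, or in $[1,5]$ when $m=5$. The same holds for the slopes of the $\pi_i$ and their differences along $C'$. So all of these are units of $\Z_b$. Hence each difference on an edge $\{i,l\}$ of $C$ is the difference of $i^ul^u$ for exactly one $u$, which we call its {\em label}. On $C'$ we define labels in the same way, using $i_ul_u$.

\medskip\noindent\textbf{Base factors.} The factor $F$ consists of the cycles $(i^u:i\in C)$ for $u\notin\pm[1,j]$ and, for $x\in[1,j]$, the $m$-cycles
\begin{align*}
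A_x&=\bigl(1^x,3^x,3^{-x},5^{-x},5^x,\dots,(m-2)^{\sigma x},(m-2)^{-\sigma x},0^{-\sigma x},0^{\sigma x}\bigr),\\
B_x&=\bigl(1^{-x},2^{-x},2^x,4^x,4^{-x},\dots,(m-1)^{\sigma x},(m-1)^{-\sigma x}\bigr).
\end{align*}
The factor $F'$ consists of the cycles $(i_u:i\in C')$ for $u\notin\pm[1,j]$ and, for $x\in[1,j]$, the $m$-cycles
\begin{align*}
A'_x&=\bigl(1_x,1_{-x},2_x,3_x,\dots,(m-1)_x\bigr),\\
B'_x&=\bigl(2_{-x},3_{-x},\dots,(m-2)_{-x},0_{\bar x},(m-1)_{-\bar x},0_{-x}\bigr).
\end{align*}
Both are $C_m$-factors. In each level $i$ they together contain one pure edge of difference $\pm2\lambda_ix$ for each $x\in[1,j]$, and no other pure edge.

The labels of their other edges can be read from the notation, with the six exceptions in the table. Here $x'=x$ if $\delta=2-\alpha$, and $x'=\bar x$ otherwise.
\[
\begin{array}{c|c|c|c}
\text{cycle}&\text{edge}&\text{difference}&\text{label}\\ \hline
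A_x&1^x\to0^{\sigma x}&2x&x\\
B_x&(m-1)^{-\sigma x}\to1^{-x}&x&-\bar x\\
A'_x&1_{-x}\to2_x&\delta x'&x'\\
B'_x&(m-2)_{-x}\to0_{\bar x}&(2-\alpha)\bar x&\sigma\bar x\\
B'_x&0_{\bar x}\to(m-1)_{-\bar x}&-x&\sigma x\\
B'_x&0_{-x}\to(m-1)_{-\bar x}&\bar x&-\sigma\bar x
\end{array}
\]
Therefore every label is used exactly once on each of $\{1,2\}$, $\{m-2,0\}$, $\{0,m-1\}$, $\{m-1,1\}$ and $\{i,i+1\}$, $2\leq i\leq m-3$. The other edges of $Q$ form the Hamilton cycle
\[
H=(1,3,\dots,m-2,m-1,m-3,\dots,2,0).
\]
On each edge of $H$ no label is repeated, and the unused labels are either $[1,j]$ or $-[1,j]$. So the translates of $F$ and $F'$ by $\Z_b$ are $2b$ edge-disjoint $C_m$-factors.

\medskip\noindent\textbf{Rows.} We arrange the unused differences into rows $R_x$ on $H$, for $x\in[1,j]$, as follows.
\[
\begin{array}{c|c|c}
\text{part of }H&\text{labels}&\text{sum of differences}\\ \hline
1\to3\to\dots\to m-2&\text{opposite to those of }A_{\bar x}&-(4k-4+\alpha)\bar x\\
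m-2\to m-1&-\bar x&(\alpha+1)\bar x-\alpha c\\
m-1\to m-3\to\dots\to2&\text{opposite to those of }B_{\bar x}&(4k-3-\delta)\bar x\\
2\to0&x'&-\delta x\\
0\to1&-x&2x
\end{array}
\]
Since $x+\bar x=c$, every $R_x$ has sum $(2-\alpha-\delta)c$.

For (i), take $j=h-s$ and $\delta=2-\alpha$. The rows $R_x$ are null. What remains in level $i$ is $\Cay(\Z_b,\pm2\lambda_i[j+1,h])$, which decomposes into $s$ cycles of length $b$.

For (ii), take $j=h$, so that no pure edge remains. If $s\neq1$, take $\delta=2-\alpha$ and regroup the last entries $2x$ of $R_1,\dots,R_s$. This gives $s$ unit rows. If $s=1$, take $\delta=\alpha-2$. As $2c=1$ in $\Z_b$, every row has the same sum $\pm2$. Shift the entries $2x$ cyclically by one row, in the direction that makes all rows but one null. The exceptional row has sum $\pm2h=\mp1$, so it is a Hamilton cycle.
\end{proof}

When $3\mid b$ we use three large parts in place of $m$ levels.

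\begin{lem}\label{three}
Let $m\geq5$ and $b=3w$ with $w\geq3$. Suppose that either $n=mb$, or $n=b$ and $\gcd(m,b)=1$. Then $(m,n)$-$\HWP(mb;*,s)$ has a solution for $2\leq s\leq5w-5$ if $w\geq5$, and for $s\in\{2,3,5,7,9,11\}$ if $w=3$.
\end{lem}

\begin{proof}
Write $K_{mb}=C_3[mw]\oplus3K_{mw}$, and give $3K_{mw}$ a $C_m$-factorization. Let $e=1$ if $n=mb$, and $e=m$ otherwise. Then $e$ has order $n/3$ in $\Z_{mw}$ and is a unit modulo $w$. Let $U=w\Z_{mw}\cong\Z_m$.

For $y\in[0,w-1]$, let {\em block} $y$ consist of the edges of $C_3[mw]$ whose differences on the three arcs lie in $ey+U$, $ey+U$ and $-2ey+U$ respectively. The blocks decompose $C_3[mw]$, and each is isomorphic to $wC_3[m]$. Choose $t_y\in\{0,1,3,5\}$. By Lemma~\ref{rows}(iv), block $y$ decomposes into $m-t_y$ $C_m$-factors and $t_y$ null rows, whose first entries are $ey+wi$ with $|i|\leq(t_y-1)/2$.

Suppose that $t_0=t_1\geq t_2\geq\cdots$. For each $i$, the blocks having a row with first entry $ey+wi$ form an initial segment whose length is not $1$. Regroup the first entries of these rows. Every row now has sum $\pm e$ or $-2e$, and so is a $C_n$-factor. This gives a solution with $s=\sum t_y$.

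For $2\leq s\leq\min(5,w)$ use $s$ ones. For $s=6,7,8,9$ use $(3,3)$, $(3,3,1)$, $(3,3,1,1)$ and $(3,3,3)$. For $s\geq10$ use $\lfloor s/5\rfloor$ fives, followed if necessary by $(1)$, $(1,1)$, $(3)$ or $(3,1)$. In the stated ranges this needs at most $w$ blocks, except when $(w,s)=(3,5)$.

In that case take $(t_0,t_1,t_2)=(3,1,1)$, with rows
\[
(0,w,-w),\quad(-w,0,w),\quad(w,-w,0),\quad(e,e,-2e),\quad(2e,2e,-4e).
\]
Exchange the zero of each of the first two rows with the entry in the same position of the fourth row. Exchange the zero of the third row with the last entry of the fifth. The sums become $e,e,-4e,-2e,4e$.
\end{proof}

\begin{lem}\label{one}
Let $m\geq5$ and $b=3w$. Suppose that either $n=mb$, or $n=b>m$ and $\gcd(m,b)=1$. Then $(m,n)$-$\HWP(mb;*,1)$ has a solution.
\end{lem}

\begin{proof}
\textbf{Case 1:} $w=1$, so that $n=3m$.

The case $m=5$ is in \cite{adams}. If $m=gp$ with $g,p\geq3$, apply Lemma~\ref{layer} to $K_{3p}$ with $q=3p$, all $s_i=0$ and $\varepsilon=1$.

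Let $m\geq7$ be prime, and use (\ref{split}). Consider the edges whose ends differ by $0$, $\pm2$ or $\pm4$ in $\Z_m$ and by $\pm1$ in $\Z_3$. After interchanging the coordinates they form $C_3\df{\{0,\pm2,\pm4\}}$, which has a $C_m$-factorization by Theorem~\ref{proj}(ii). What remains is $D_2\df{0}$, $D_4\df{0}$, and $D_d[3]$ for the other differences $d$, one of which is $1$. Apply Lemma~\ref{switch}, and use null rows elsewhere.

\medskip\noindent\textbf{Case 2:} $w\geq3$.

Let $\mathcal A$ be a $C_m$-factorization of $G=K_3[m]\subset K_{3m}$. We first find a $2$-factorization $\mathcal B$ of $K_{3m}$, consisting of a $C_{n/w}$-factor $R$ and $C_m$-factors, and a map $\varphi$ from the arcs of $K_{3m}$ to $\Z_w$. We require that $\varphi(yx)=-\varphi(xy)$, that $\varphi$ vanishes outside $G$, that its sum is $0$ around each $m$-cycle of $\mathcal A$ and of $\mathcal B$, and that its sum is a unit around each cycle of $R$.

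If $n=mb$, take $\mathcal B$ from Case 1, and orient $R$ and one cycle $Z$ of $\mathcal A$. Rename the vertices in $\mathcal B$ so that two disjoint edges of $R$ lie on $Z$, with the orientations agreeing on one and disagreeing on the other. Let $\varphi=1$ on these two arcs of $R$, and let $\varphi$ vanish on all other edges.

If $n=b$, let $\mathcal B$ consist of a triangle factor $R$ and $m-1$ $C_m$-factors of $G$ (Lemma~\ref{rows}(iv)), together with a $C_m$-factorization of $3K_m$. Form a bipartite multigraph on the cycles of $\mathcal A$ and the cycles of $\mathcal B$ lying in $G$, in which each edge of $G$ joins the two cycles containing it. If a component contains $t$ triangles, then counting its edges from both sides gives $3t\equiv0\pmod m$. As $3\nmid m$, all $m$ triangles lie in one component.

Take a spanning tree of that component, rooted at an $m$-cycle. Working from the leaves, we can define $\varphi$ on the edges of the tree so that every cycle except the root has any prescribed sum. The sum at the root is then a signed sum of the prescribed values. Prescribe $0$ on the $m$-cycles, and prescribe units on the triangles so that this signed sum is $0$. Let $\varphi$ vanish off the tree.

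Now take $V(K_{mb})=V(K_{3m})\times\Z_w$. The edges from $(x,t)$ to $(y,t+\varphi(xy))$ form a lift of $\mathcal B$, in which $R$ becomes a $C_n$-factor and every other factor becomes a $C_m$-factor. On each cycle of $\mathcal A$ the map $\varphi$ is a null row, so the other edges of $G[w]$ have a $C_m$-factorization by Lemma~\ref{rows}(i). The remaining edges form $3K_w[m]$, and Theorem~\ref{liu} applies.
\end{proof}

\section{When $m$ and $n$ are coprime}

Here $v=mn$, and we use (\ref{split}) with $b=n$. For $m=5$ the graph $Q$ of Lemma~\ref{absorb} is all of $K_5$, so some values of $s$ need a separate construction.

\begin{lem}\label{five}
Let $b\geq7$ with $\gcd(b,30)=1$, and let $z$ be odd with $1\leq z\leq b-2$. Then $(5,b)$-$\HWP(5b;*,h+z)$ has a solution.
\end{lem}

\begin{proof}
Let $D=(0,1,2,3,4)$ and $D'=(0,2,4,1,3)$. Rows are listed along these cycles, starting from level $0$.

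\medskip\noindent\textbf{Case 1:} $z\geq5$.

Put $t=h-\frac{z-5}{2}$. The pure edges give $h$ $C_b$-factors. By Theorem~\ref{proj}, $D\df{[-2,2]}$ and $D\df{\pm[t+1,h]}$ give $z$ more. Decompose $D'[b]$ into the null rows $\frac y2(-1,2,1,-1,-1)$, $y\in\Z_b$. For $y\in\pm[3,t]$, the union of this row and the row $(y,y,y,y,y)$ on $D$ is also the union of a row on $(0,2,1,3,4)$ and a row on $(0,1,4,2,3)$. Their sums are
\[
-\tfrac y2-y-\tfrac y2+y+y=0\qquad\text{and}\qquad y-\tfrac y2-y+y-\tfrac y2=0 .
\]

\noindent\textbf{Case 2:} $z\in\{1,3\}$.

Let $(\lambda_0,\dots,\lambda_4)=(-4,1,-24,6,1)$ and $i^u=(i,\lambda_iu)$. On the arcs of $D$, the difference with label $u$ is given by $u(5,-25,30,-5,-5)$. All these coefficients are units. The elements of $T=\{1,-1,3,-17\}$ are distinct in $\Z_b$, because their differences are units. Let $F$ be the $C_5$-factor consisting of the cycles $(0^u,1^u,2^u,3^u,4^u)$ for $u\notin T$, together with
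\begin{gather*}
(0^1,1^1,1^{-1},2^{-1},2^1),\qquad (0^{-1},4^{-1},4^1,3^1,3^{-1}),\\
(0^3,3^3,1^3,4^{-17},0^{-17}),\qquad (1^{-17},4^3,2^3,3^{-17},2^{-17}).
\end{gather*}
On the five arcs of $D$, these four cycles use the labels
\[
\{1\},\quad\{-1,-17\},\quad\{-1,-17\},\quad\{1\},\quad\{-1,-17\}.
\]
On the five arcs of $D'$ they use the differences
\[
\{-20\},\quad\{75\},\quad\{20,-20\},\quad\{15\},\quad\{10,-30\}.
\]
In each level they contain one pure edge, and its difference is a unit. So the translates of $F$ are edge-disjoint, and the remaining pure edges give $h-1$ $C_b$-factors.

Next take three null rows. Two lie on $D$ and have labels $(3,3,3,3,3)$ and $(-1,1,1,-1,1)$. The third lies on $(0,1,3,4,2)$ and has differences $(-85,-25,85,-35,60)$. Now $D[b]$ is exhausted. On the arcs of $D'$ we have used exactly the differences $\nu_i\pm20$, where $\nu=(-40,55,0,-5,-10)$.

Since $\sum\nu_i=0$, we may translate the levels and multiply by a unit to identify what remains with $D'\df{[1-h,h-1]}$. The elements $h-1=-\frac32$ and $h-2=-\frac52$ are units. By Theorem~\ref{proj}(i), the differences $\pm(h-1)$, and also $\pm(h-2)$ if $z=3$, give $z+1$ $C_b$-factors. Lemma~\ref{rows}(iii) deals with the rest.
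\end{proof}

\begin{thm}\label{coprime}
If $5\leq m<n$ are odd and coprime, then $(m,n)$-$\HWP(mn;*,s)$ has a solution for all $0\leq s\leq\frac{mn-1}{2}$.
\end{thm}

\begin{proof}
Let $b=n$ and $z=s-h$. We may assume that $s\geq1$.

\medskip\noindent\textbf{Case 1:} $z\geq0$ is even, or $z\geq b$.

Then $z$ is a sum of $\frac{m-1}{2}$ terms from $\{0,2,\dots,b-1\}\cup\{b\}$. Indeed, if $z=qb+y$ with $y<b$ odd, then $q\geq1$ and $z=(q-1)b+(b-1)+(y+1)$. Take $h$ $C_b$-factors from the pure edges, and apply Lemma~\ref{rows}(iv) to the cycles of a Hamilton decomposition of $K_m$.

In the other cases either $z<0$, or $z$ is odd and $z\leq b-2$.

\medskip\noindent\textbf{Case 2:} $b=3w$.

Here $w\geq3$ and $s\leq\frac{9w-5}{2}$. If $w\geq5$, then $s\leq5w-5$. If $w=3$, then $s\in\{1,2,3,5,7,9,11\}$. So Lemma~\ref{three} or Lemma~\ref{one} applies.

\medskip\noindent\textbf{Case 3:} $3\nmid b$.

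Lemma~\ref{absorb} applies, and $K_m-Q$ has a Hamilton decomposition by Theorem~\ref{bfm}. If $z<0$, use Lemma~\ref{absorb}(i), and use null rows on the cycles of $K_m-Q$. If $z>0$ and $m\geq7$, take $h-1$ $C_b$-factors from Lemma~\ref{absorb}(i) and $z+1$ from one cycle of $K_m-Q$, by Lemma~\ref{rows}(iv). If $z>0$ and $m=5$, use Lemma~\ref{five}.
\end{proof}

\section{When $m$ divides $n$}

Now $v=n=mb$, so the $C_n$-factors are Hamilton cycles. We first show that a single row suffices to join all the pure edges into Hamilton cycles.

\begin{lem}\label{join}
Let $m\geq5$ and $b\geq3$. The union of $mK_b$ and any row on a Hamilton cycle of $K_m$ decomposes into $h+1$ Hamilton cycles.
\end{lem}

\begin{proof}
Let $M_c=\{\{c-x,c+x\}:x\in[1,h]\}$. If $c-c'$ is a unit, then $M_c\cup M_{c'}$ is a Hamilton path of $K_b$ from $c$ to $c'$. We claim that $K_b$ then has a Hamilton decomposition in which each cycle contains exactly one edge of $M_c$ and one of $M_{c'}$.

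In Walecki's decomposition on $\Z_{2h}\cup\{\infty\}$, cycle $i\in\Z_h$ consists of the edges $xy$ with $x+y\in\{2i,2i+1\}$ and the edges from $\infty$ to $i$ and $i+h$. Consider the Hamilton path $h,0,1,h+1,h+2,2,3,\dots,\infty$. Its odd-numbered edges are $\{i,i+h\}$, and these lie in the distinct cycles $i+\lfloor h/2\rfloor$. Its even-numbered edges lie in cycles $0,1,\dots,h-1$ in turn. Renaming the vertices proves the claim.

By renaming and translating the levels, we may assume that the row lies on $(0,1,\dots,m-1)$ and equals $(0,\dots,0,\tau)$. Choose $c_1,\dots,c_{m-1}\in\Z_b$ so that all the differences $c_{i+1}-c_i$, and also $c_{m-1}+\tau-c_1$, are units. Decompose level $i$ as in the claim with respect to $M_{c_i}$ and $M_{c_{i+1}}$; for levels $0$ and $m-1$ only one of these matchings is prescribed. Number the cycles, level by level, so that each pair of $M_{c_i}$ lies in cycles with the same number in levels $i-1$ and $i$.

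For each $i\in[1,m-1]$ and each pair in $M_{c_i}$, exchange its two pure edges in levels $i-1$ and $i$ with the two edges of the row that join them. The $m$ cycles with a given number merge into one Hamilton cycle.

The new row contains the edge from $(i-1,c_i)$ to $(i,c_i)$ for each $i\in[1,m-1]$. In each level $i\in[1,m-2]$ it contains a spanning path from $c_i$ to $c_{i+1}$. Its edges on levels $0$ and $m-1$ form a subdivision of the path $M_{c_1}\cup M_{c_{m-1}+\tau}$, which covers both levels and runs from $(0,c_1)$ to $(m-1,c_{m-1})$. So the new row is also a Hamilton cycle.
\end{proof}

\begin{thm}\label{divides}
If $m\geq5$ and $b\geq3$ are odd, then $(m,mb)$-$\HWP(mb;*,s)$ has a solution for all $0\leq s\leq\frac{mb-1}{2}$.
\end{thm}

\begin{proof}
Suppose first that $t=s-h\geq1$. If $t=1$, decompose $K_m[b]$ into null rows and apply Lemma~\ref{join} to one of them. If $t\geq2$, then $t$ is a sum of $\frac{m-1}{2}$ terms from $\{0\}\cup[2,b]$. By Lemma~\ref{rows}(ii), $K_m[b]$ decomposes into $t$ unit rows and null rows. Apply Lemma~\ref{join} to one of the unit rows.

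Now let $1\leq s\leq h$.

\medskip\noindent\textbf{Case 1:} $b=3w$.

Lemmas~\ref{three} and \ref{one} cover everything except $(w,s)=(3,4)$. For that case, take a solution of order $3m$ with one Hamilton cycle $R$, and write $K_{9m}=K_{3m}[3]\oplus3mK_3$. The graph $R[3]\oplus3mK_3$ is the lexicographic product of two cycles, so it decomposes into four Hamilton cycles \cite{baranyai}. Use null rows on the other cycles.

\medskip\noindent\textbf{Case 2:} $m=5$ and $5\mid b$.

The pure edges have a $C_5$-factorization. Apply Lemma~\ref{switch} if $s=1$, and Lemma~\ref{rows}(ii) otherwise, and complete with null rows.

\medskip\noindent\textbf{Case 3:} All other $m$ and $b$.

Use Lemma~\ref{absorb}(ii), and use null rows on a Hamilton decomposition of $K_m-Q$.
\end{proof}

\section{When $1<\gcd(m,n)<m$}

\begin{thm}\label{between}
Let $m=ga$ and $n=gb$ be odd, where $g\geq3$, $3\leq a<b$ and $\gcd(a,b)=1$. Then $(m,n)$-$\HWP(mb;*,s)$ has a solution for all $0\leq s\leq\frac{mb-1}{2}$.
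\end{thm}

\begin{proof}
If $a\geq5$, combine Theorem~\ref{coprime} with Lemma~\ref{layer}. So let $a=3$. Then $m\geq9$ and $\gcd(b,6)=1$.

\medskip\noindent\textbf{Case 1:} $s\geq h$.

By (\ref{split}) and Lemma~\ref{rows}(iv), $(3,b)$-$\HWP(3b;*,s')$ has a solution for $s'\in\{h,h+2,\dots,h+b-1,h+b\}$. It also has one for $s'=0$. In Lemma~\ref{layer}, taking $k$ nonzero terms $s_i$ and $\varepsilon\in\{0,1\}$ gives every value in $[kh,k(h+b)]$. These intervals overlap for $k=1,\dots,g$. The values above $g(h+b)$ are obtained by increasing $\varepsilon$.

\medskip\noindent\textbf{Case 2:} $s<h$.

Use (\ref{split}). The graph $Q'=\Cay(\Z_m,\pm\{2,4\})$ is isomorphic to $Q$, so $Q'[b]\oplus mK_b$ has a $C_m$-factorization by Lemma~\ref{absorb}. Use null rows on a Hamilton decomposition of $\Cay(\Z_m,\pm[5,\frac{m-1}{2}])$. There remains $(D_1\oplus D_3)[b]$, where $D_d$ has the arcs $i\to i+d$. Here $D_3$ consists of three $g$-cycles.

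Interchange the edges $01,34,45,78$ of $D_1$ with the edges $03,14,47,58$ of $D_3$. This gives a second decomposition of $D_1\oplus D_3$, into the Hamilton cycles
\begin{align*}
E&=(0,3,2,1,4,7,6,5,8,\dots,m-1),\\
E'&=(3,\dots,0,1,\dots,7,8,\dots,5,4).
\end{align*}
In $E'$, the second dotted path follows $D_3$ backwards and the other two follow it forwards.

Put $\mu=1$ and $\nu=0$ on the eight interchanged arcs. The other arcs form six directed paths. On these, choose unit values of $\mu$, and arbitrary values of $\nu$, with the following sums.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{in }D_1}&\multicolumn{3}{c}{\text{in }D_3}\\
\text{ends of the path}&1,3&5,7&8,0&3,0&7,1&8,5\\ \hline
\sum\mu&0&0&-4&-1&-2&-1\\
\sum\nu&0&0&0&1&2&1
\end{array}
\]
This is possible because the first two paths have two arcs each and the other sums of $\mu$ are units.

For $x\in\Z_b$, let $G_x$ consist of the edges with difference $\mu x+\nu$ on each arc. The graphs $G_x$ decompose $(D_1\oplus D_3)[b]$. The sums of $\mu x+\nu$ around $D_1$, $E$ and $E'$ are $0$, while the sums around the three cycles of $D_3$ are $1$, $2$ and $1$. So $G_x$ can be split either into two $C_m$-factors, or into a $C_m$-factor and a $C_{gb}$-factor. Make the second choice for $s$ values of $x$.
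\end{proof}

\section{Proof of Main Result and Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Lemma~\ref{nec}. For sufficiency we may assume that $m<n$. Write $g=\gcd(m,n)$, $m=ga$, $n=gb$ and $\ell=\mathrm{lcm}(m,n)$. Theorems~\ref{coprime}, \ref{divides} and \ref{between} settle the order $v=\ell$ for every $s$. So let $v=u\ell$ with $u\geq3$ odd, and write
\[
K_v=K_u[\ell]\oplus uK_\ell .
\]

If $a\geq3$, then $K_u[\ell]=K_u[a][n]$. By Theorem~\ref{liu} it decomposes into spanning subgraphs whose components are copies of $C_a[n]$. Each of these subgraphs has a $C_n$-factorization by Lemma~\ref{rows}(iv). Each also has a $C_m$-factorization by Lemma~\ref{rows}(i), applied to a row whose sum has order $g$.

If $a=1$, then $K_u[\ell]=K_u[m][b]$ decomposes in the same way into spanning subgraphs whose components are copies of $C_m[b]$. Each has a $C_m$-factorization and a $C_n$-factorization by Lemma~\ref{rows}(ii).

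In both cases each subgraph accounts for at most $\frac{\ell-1}{2}$ factors, and $uK_\ell$ can supply any number of $C_n$-factors from $0$ to $\frac{\ell-1}{2}$. Hence every value of $s$ is attained.
\end{proof}

If $3\nmid v$, then triangles cannot occur, and we obtain a statement with no restriction on the lengths.

\begin{thm}
For every $v$ with $\gcd(v,6)=1$, the necessary conditions for the uniform Hamilton-Waterloo Problem of order $v$ are sufficient.
\end{thm}

For odd orders, the only open cases of the uniform problem are now those in which one of the factors consists of triangles. Lemma~\ref{absorb} does not extend to them, since it uses two edge-disjoint Hamilton cycles on the $m$ levels. Even orders are not treated here.

\end{document}
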